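\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{definition}{Definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\def\R{\mathbb{R}}
\def\p{\partial}
\def\scal{\operatorname{scal}}
\def\Ric{\operatorname{Ric}}
\def\dv{\operatorname{div}}

\begin{document}

\begin{center}
{\Large\bf Perron Solutions on Singular Minimal Hypersurfaces and their Tangent Cones}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $H^n\subset M^{n+1}$, $n\ge7$, be a compact area minimizing hypersurface with second fundamental form $A$ and singular set $\Sigma$. When $\Sigma$ is empty, information on scalar curvature passes from $M$ to $H$ through the first eigenfunction of the conformal Laplacian. For singular $H$, Lohkamp \cite{L1} proposed to use positive solutions of
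\[
(\ast)\qquad Pu:=-\Delta u+\gamma\,\scal_H u-\lambda|A|^2u=0\quad\text{on }H\setminus\Sigma,\qquad \gamma=\tfrac{n-2}{4(n-1)}.
\]
This equation is invariant under scalings. When we blow up $H$ around $p\in\Sigma$, suitable multiples of a positive solution therefore subconverge to a solution of $(\ast)$ on the regular part $C\setminus\sigma$ of a tangent cone $C$. Such limits are called \emph{induced} solutions.

A cone may carry many positive solutions. The main result of \cite{L1}, Theorem 3 there, says that a solution of minimal growth towards $\Sigma$ induces only the solution of minimal growth towards $\sigma$. We give a short proof of this heredity principle. In the following definition $X$ is $H$ or a cone, and $\Sigma$ is its singular set.

\begin{definition}
Let $W\subsetneq X$ be open with $\p W\setminus\Sigma$ smooth, and let $u$ be a positive solution near $\overline W\setminus\Sigma$. We call $u$ \textbf{minimal on $W$} if $u\le w$ for every positive solution $w$ on $W\setminus\Sigma$ with the same continuous boundary values on $\p W\setminus\Sigma$. It has the \textbf{Perron property at $p$} if it is minimal on some $W\ni p$. A positive solution on $X\setminus\Sigma$ is a \textbf{Perron solution} if it is minimal on some $W\supset\Sigma$.
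\end{definition}

The range of $\lambda$ needs some care. Write $Q_\lambda(f)=\int fPf$, and for open $U\subset H$ and compact $Z\subset\Sigma$ set
\[
\lambda(U)=\sup\{\lambda\mid Q_\lambda\ge0\text{ on }C_c^\infty(U\setminus\Sigma)\},\qquad
\lambda_Z=\sup_{U\supset Z}\lambda(U).
\]
Then $\lambda_H:=\lambda(H)$ is the principal eigenvalue of \cite{L1}. We assume that it is finite, as is the case for $\scal_M>0$. For $p\in\Sigma$ we have $\lambda_H\le\lambda_\Sigma\le\lambda_p$, and a positive solution near $p$ can exist only for $\lambda\le\lambda_p$. A cone is \emph{regular} if it is singular only at its tip.

\begin{theorem}\label{main}
Let $u$ be a positive solution of $(\ast)$ with the Perron property at $p\in\Sigma$. Assume that $\lambda<\lambda_p$, or that $H$ has a regular tangent cone at $p$. Then each tangent cone $C$ at $p$ carries, up to multiples, exactly one Perron solution $\wp_C$. It has the form $r^\alpha\phi(\omega)$ in polar coordinates, and it is the only solution induced by $u$.

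That is, if $\tau_i\cdot H\to C$ around $p$ and $z_i\in\tau_i\cdot H$ converge to $z\in C\setminus\sigma$, then $u/u(z_i)\to\wp_C/\wp_C(z)$ smoothly on compact subsets of $C\setminus\sigma$.
\end{theorem}

This covers every $\lambda<\lambda_H$. Since the statement is local, it also covers the eigenvalues obtained in \cite{L1}, sec.~4, by lowering the scalar curvature in a regular ball. For $\lambda_H$ itself we get

\begin{theorem}\label{ground}
If $\lambda_H<\lambda_\Sigma$, then for $\lambda=\lambda_H$ there is, up to multiples, exactly one positive solution $\wp_H$ on $H\setminus\Sigma$. It is a Perron solution, and on every tangent cone $C$ it induces only $\wp_C$.
\end{theorem}

Theorems 1--3 of \cite{L1} state these conclusions without the hypothesis $\lambda_H<\lambda_\Sigma$. In that generality they are false, and $\wp_H$ need not exist:

\begin{theorem}\label{example}
There is a compact area minimizing $H^9\subset M^{10}$ with $\scal_M>0$ and $\lambda_H=\lambda_\Sigma$ such that, for $\lambda=\lambda_H$, no positive solution is a Perron solution, and some positive solution induces a non-Perron solution on a tangent cone.
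\end{theorem}

One situation is left undecided here: $\lambda=\lambda_p$, the tangent cones at $p$ are not regular, and $u$ nevertheless has the Perron property at $p$.

Lohkamp returned to the heredity principle in \cite{L4}, Theorem 3. That result allows more general operators and almost minimizers, but it assumes a strict coercivity which for $(\ast)$ forces $\lambda<\lambda_H$. Its proof rests on Gromov hyperbolic unfoldings of $H\setminus\Sigma$, Hardy inequalities, and boundary Harnack inequalities obtained from Ancona's theory, cf.\ \cite{L2}, \cite{L3}.

We use none of these tools, and no induction on the dimension. The point is that the Perron property means \emph{finite energy}, and energy bounds pass to limits. The only real task is to show that a solution cannot concentrate near $\Sigma$ during the blow-up. For this we bound its $L^2$-norm on a ball by its \emph{median} on that ball. Medians ignore sets of small area, so the ordinary Harnack inequality on the regular part controls them.

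Several ingredients have earlier sources. Coercivity and $L^2$-nonconcentration were used by Schoen and Yau \cite{SY} to blow up eigenfunctions on minimal slicings. Our estimate is akin to the weak Harnack inequality of Bombieri and Giusti \cite{BG}, and its absorption step is Simon's, cf.\ \cite{Si4}. Compactness arguments for the growth of positive solutions on singular cones appear in Simon \cite{Si5} and Wang \cite{W}. The expansion on cones follows \cite{CHS}, and division by a positive solution is standard in criticality theory, cf.\ \cite{P}.

\section{Area minimizers and blow-ups}

We first collect the classical facts we need. As in \cite{L1}, we assume that $H\setminus\Sigma$ is connected. Locally $H$ is a minimizing boundary; for the support of an area minimizing integral current this follows from the decomposition theorem \cite{Si1} and the strict maximum principle \cite{Si3}.

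Throughout, $X$ is $H$ or an area minimizing cone in $\R^{n+1}$. For $x\in X$, $B_r(x)$ is the part of $X$ in the open ambient ball, and $|\cdot|$ denotes area. Functions and integrals refer to the regular part, and $2^*=2n/(n-2)$. By the Gauss equation,
\[
P=-\Delta-(\gamma+\lambda)|A|^2+b,
\]
where $b=\gamma(\scal_M-2\Ric_M(\nu,\nu))$ is bounded on $H$ and vanishes on cones.

\begin{itemize}
\item[(F1)] $\mathcal H^{n-2}(\Sigma)=0$, and $\Theta^{-1}r^n\le|B_r(x)|\le\Theta r^n$ for some $\Theta$, for all $r$ on cones and for small $r$ on $H$, cf.\ \cite{Gi}, \cite{Si1}.
\item[(F2)] For $f\in C_c^\infty(X\setminus\Sigma)$, we have $\|f\|_{2^*}^2\le c\,(\|\nabla f\|_2^2+\|f\|_2^2)$ on $H$, cf.\ \cite{MS}, and the stability inequality $\int|A|^2f^2\le\int|\nabla f|^2$ on cones.
\item[(F3)] Rescale $X$ by $1/r_i$ around $x_i\in X$, where $r_i\to0$ if $X=H$. A subsequence of the resulting $X_i$ converges to an area minimizing boundary $Y\subset\R^{n+1}$. The area measures converge, and near regular points of $Y$ the convergence is smooth with multiplicity one, cf.\ \cite{Gi}, \cite{Si1}.
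\item[(F4)] The regular part of an area minimizing boundary in $\R^{n+1}$ is connected, cf.\ \cite{BG}.
\end{itemize}

In the situation of (F3), let $u_i$ be positive solutions on balls in $X_i$ whose radii tend to infinity. Normalize them to $1$ at points converging to a regular point of $Y$. By (F4) and the interior Harnack and Schauder estimates \cite{GT}, a subsequence converges locally smoothly to a positive solution on the regular part of $Y$. Compact subsets of this regular part exhaust the area of $Y$, and the area measures converge. So for any $R,\delta>0$ there is an $L$ such that, far out in the subsequence,
\begin{equation}\label{meas}
L^{-1}\le u_i\le L\quad\text{on }B_R(x_i)\subset X_i,\text{ outside a set of area}<\delta.
\end{equation}

Now we turn to energy estimates, writing $Q=Q_\lambda$. Let $v\in W^{1,2}(D)$ be a solution on an open set $D\Subset X\setminus\Sigma$, and let $\eta$ be Lipschitz with $\eta v\in W_0^{1,2}(D)$. Testing $(\ast)$ with $\eta^2v$ gives
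\begin{equation}\label{id}
Q(\eta v)=\int v^2|\nabla\eta|^2.
\end{equation}
We call an open set $\Omega\subset X$ \emph{coercive} if, for some $c_0$,
\begin{equation}\label{coer}
\|\nabla f\|_2^2+\|f\|_{2^*}^2\le c_0\,Q(f)\qquad\text{for all }f\in C_c^\infty(\Omega\setminus\Sigma).
\end{equation}
By density, this extends to $W^{1,2}$-functions with compact support in $\Omega\setminus\Sigma$.

\begin{lemma}\label{gap}
If $\lambda<\lambda_Z$, then $Z$ has a coercive neighborhood, and all tangent cones at points of $Z$ are coercive.
\end{lemma}

\begin{proof}
Choose $\Omega\supset Z$ and $\lambda'>\lambda$ with $Q_{\lambda'}\ge0$ on $\Omega$. Then $Q(f)\ge(\lambda'-\lambda)\int|A|^2f^2$. The formula for $P$, (F2) and H\"older's inequality give
\[
\|\nabla f\|_2^2+\|f\|_{2^*}^2\le c\,Q(f)+c\,\|f\|_2^2\le c\,Q(f)+c\,|\Omega|^{2/n}\|f\|_{2^*}^2.
\]
Shrinking $\Omega$ absorbs the last term. Inequality \eqref{coer} is scaling invariant, so it passes to tangent cones by (F3).
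\end{proof}

A function $u$ has \emph{finite energy} in an open set $\Omega\subset X$ if $\int_E(|\nabla u|^2+u^2)<\infty$ for each compact $E\subset\Omega$. Here $E$ may meet $\Sigma$.

\begin{lemma}\label{cut}
Let $u$ be a positive solution of finite energy in $\Omega$.
\begin{enumerate}
\item[(i)] For compact $E\subset\Omega$ there are locally Lipschitz $\zeta_k:\Omega\setminus\Sigma\to[0,1]$ which vanish near $E\cap\Sigma$, are eventually $1$ on each compact subset of $\Omega\setminus\Sigma$, and satisfy $\int_Eu^2|\nabla\zeta_k|^2\to0$.
\item[(ii)] If $\Omega$ is coercive, then $v=u$ satisfies the Caccioppoli inequality
\begin{equation}\label{cacc}
\|\nabla(\eta v)\|_2^2+\|\eta v\|_{2^*}^2\le c_0\int v^2|\nabla\eta|^2\qquad\text{for all }\eta\in\operatorname{Lip}_c(\Omega).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By (F1), we can cover $E\cap\Sigma$ by finitely many balls $B_{\rho_j}(x_j)$, $x_j\in\Sigma$, with $\sum\rho_j^{n-2}\le k^{-3}$. Set
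\[
\xi_k=\min_j\min\{1,(d(\cdot,x_j)/\rho_j-1)_+\},\qquad \zeta_k=\xi_k\cdot\min\{1,k/u\}.
\]
Then $\int|\nabla\xi_k|^2\le c\,k^{-3}$, and hence
\[
\int_Eu^2|\nabla\zeta_k|^2\le 2c\,k^{-1}+2\int_{E\cap\{u>k\}}|\nabla u|^2\to0.
\]
For (ii), take $E=\operatorname{supp}\eta$, apply \eqref{id} and \eqref{coer} to $\eta\zeta_ku$, and use Fatou's lemma.
\end{proof}

\section{Medians of positive solutions}

In this section we prove the estimate that rules out concentration near $\Sigma$. We fix $p\in X$ and a positive solution $u$. It is defined near $p$ if $X=H$, and on the whole regular part if $X$ is a cone. The \emph{median} $m(B)\in(0,\infty)$ of $u$ on a ball $B$ is the least $t$ such that $u\le t$ on at least half of the area of $B$.

\begin{lemma}\label{median}
There is a $K\ge1$, and for each $\delta>0$ a $T$, such that for $B=B_r(x)$:
\begin{enumerate}
\item[(i)] $K^{-1}m(B)\le m(B_{r/2}(y))\le Km(B)$ for all $y\in B_{2r}(x)$;
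\item[(ii)] $|B\cap\{u>T\,m(B)\}|\le\delta r^n$.
\end{enumerate}
On a cone this holds for all balls. On $H$ it holds whenever $r+d(x,p)$ is below a positive bound depending on $\delta$.
\end{lemma}

\begin{proof}
Otherwise there are balls $B_{r_i}(x_i)$, with $r_i\to0$ and $x_i\to p$ if $X=H$, which violate (i) with $K=i$, or violate (ii) with a fixed $\delta$ and $T=i$. We may assume $\delta<2^{-n-1}\Theta^{-1}$. Rescale to $r_i=1$, normalize $u$, and apply \eqref{meas} with $R=3$. The exceptional set fills less than half of each ball under consideration, so all the medians lie in $[L^{-1},L]$. Thus (i) and (ii) hold with $K=T=L^2$ along a subsequence, a contradiction.
\end{proof}

\begin{proposition}\label{key}
Given $c_0$, there are $c$ and $r_0>0$, with $r_0=\infty$ on a cone, such that the following holds for $r<r_0$. If $v\in L^2(B_{4r}(p))$ satisfies $0\le v\le u$ and \eqref{cacc} on $B_{4r}(p)$, then
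\[
\|v\|_{L^2(B_r(p))}\le c\,r^{n/2}\,m(B_r(p)).
\]
\end{proposition}

\begin{proof}
Call $B=B_\rho(y)$ \emph{admissible} if $d(p,y)+4\rho\le4r$, and write $2B=B_{2\rho}(y)$. For such a ball, \eqref{cacc} gives $\|v\|_{L^{2^*}(B)}\le\sqrt{c_0}\,\rho^{-1}\|v\|_{L^2(2B)}$. Split $B$ into the set where $u\le T\,m(B)$ and its complement, and use H\"older's inequality on the complement. By Lemma \ref{median}(ii),
\begin{equation}\label{split}
\|v\|_{L^2(B)}\le T\sqrt\Theta\,\rho^{n/2}m(B)+\sqrt{c_0}\,\delta^{1/n}\|v\|_{L^2(2B)}.
\end{equation}
For $t>0$ put
\[
F=\sup_{B_\rho(y)\text{ admissible}}\frac{\|v\|_{L^2(B_\rho(y))}}{\rho^{n/2}m(B_\rho(y))+t},
\]
which is finite because $v\in L^2$. By (F1), $2B$ is covered by at most $N=N(n,\Theta)$ balls $B_{\rho/2}(z)$ with $z\in2B$. These balls are again admissible, so Lemma \ref{median}(i) gives
\[
\|v\|_{L^2(2B)}\le NKF\cdot(\rho^{n/2}m(B)+t).
\]
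Inserting this in \eqref{split}, we get $F\le T\sqrt\Theta+\sqrt{c_0}\,\delta^{1/n}NKF$. Since $K$ does not depend on $\delta$, we can fix $\delta$ with $\sqrt{c_0}\,\delta^{1/n}NK\le1/2$. This determines $T$ and $r_0$, and gives $F\le2T\sqrt\Theta$. Now take $B=B_r(p)$ and let $t\to0$.
\end{proof}

\section{The Perron property and finite energy}

Next we translate minimality into an energy condition. If $u$ is a positive solution, then
\[
\dv(u^2\nabla(w/u))=-u\,Pw.
\]
So quotients by $u$ obey the usual maximum principle, whatever the sign of the potential.

\begin{lemma}\label{approx}
Let $u$ be minimal on $W$.
\begin{enumerate}
\item[(i)] On $W\setminus\Sigma$, $u$ is a locally smooth limit of functions $v_k\in L^2(W)$, $0\le v_k\le u$, which satisfy \eqref{cacc} on each coercive $\Omega\subset W$.
\item[(ii)] If $s>0$ is smooth near $\overline W\setminus\Sigma$, $Ps\ge0$, and $u\le s$ on $\p W\setminus\Sigma$, then $u\le s$ on $W\setminus\Sigma$.
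\end{enumerate}
\end{lemma}

\begin{proof}
Exhaust $X\setminus\Sigma$ by open sets $D_k\Subset D_{k+1}$. Choose $\chi_k\in C_c^\infty(D_k)$ with $0\le\chi_k\le1$ and $\chi_k=1$ on $D_{k-1}$. Let $\theta_k$ be the weak solution of
\[
\dv(u^2\nabla\theta_k)=0\text{ on }W\cap D_k,\qquad\theta_k-\chi_k\in W_0^{1,2}(W\cap D_k).
\]
Then $0\le\theta_k\le1$. By interior and boundary estimates \cite{GT}, a subsequence converges to a solution $\theta$ with $0\le\theta\le1$ and with continuous boundary values $1$ on $\p W\setminus\Sigma$. Thus $(1+\theta)u/2$ is a competitor for $u$, and minimality gives $\theta\equiv1$.

Set $v_k=\theta_ku$, extended by zero to $W$. For $\eta\in\operatorname{Lip}_c(W)$ we have $\eta v_k\in W_0^{1,2}(W\cap D_k)$, so \eqref{id} and \eqref{coer} prove (i). In (ii), the maximum principle gives $\theta_k\le s/u$, and we let $k\to\infty$.
\end{proof}

\begin{proposition}\label{energy}
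Let $u$ be as in sec.~3. If $u$ has the Perron property at $p$, and $p$ has a coercive neighborhood, then $u$ has finite energy near $p$.
\end{proposition}

\begin{proof}
For small $r$, Proposition \ref{key} applies to the $v_k$ and bounds them in $L^2(B_r(p))$. Then \eqref{cacc} bounds $\nabla v_k$ in $L^2(B_{r/2}(p))$. Fatou's lemma gives the claim.
\end{proof}

\begin{lemma}\label{converse}
A positive solution $u$ of finite energy in $X$ is a Perron solution.
\end{lemma}

\begin{proof}
Since $|\Sigma|=0$, there is an open $W\subsetneq X$ containing $\Sigma$ with $\int_Wu^2<\infty$. By Sard's lemma we may take $\p W$ smooth. Let $w$ be a competitor on $W$, let $t>1$, and put $h=(1-tw/u)_+$. This function vanishes near $\p W$, and we extend it by zero. For $\psi\in\operatorname{Lip}_c(X\setminus\Sigma)$, test $\dv(u^2\nabla(w/u))=0$ with $\psi^2h$. As $0\le h\le1$, the Cauchy--Schwarz inequality gives
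\begin{equation}\label{comp}
\int\psi^2u^2|\nabla h|^2\le4\int_Wu^2|\nabla\psi|^2.
\end{equation}
Take $\psi=\eta\zeta_k$, with $\zeta_k$ from Lemma \ref{cut}, and let $k\to\infty$. Then \eqref{comp} holds for $\psi=\eta\in\operatorname{Lip}_c(X)$. On $H$ choose $\eta=1$. On a cone choose $\eta=1$ on $B_R(0)$ with $|\nabla\eta|\le1/R$, and let $R\to\infty$. In both cases $\nabla h=0$, so $h\equiv0$ by connectedness. Letting $t\to1$ gives $u\le w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ground}]
Take the exhaustion $D_k$ of $H\setminus\Sigma$ to be smooth and connected. The values $\lambda_k=\lambda(D_k)$ decrease to $\lambda_H$. For $\lambda=\lambda_k$ the first Dirichlet eigenvalue of $P$ on $D_k$ is zero. Let $u_k>0$ be its eigenfunction, normalized at a fixed point and extended by zero. By Harnack's inequality, a subsequence converges locally smoothly to a positive solution $\wp_H$ for $\lambda_H$.

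Fix $\lambda'\in(\lambda_H,\lambda_\Sigma)$ and a neighborhood $\Omega$ of $\Sigma$ that is coercive for $\lambda'$. For large $k$ we have $Q_{\lambda_k}\ge Q_{\lambda'}$, so by \eqref{id} the $u_k$ satisfy \eqref{cacc} on $\Omega$ with a common constant. If $\eta=1$ near $\Sigma$, the right side of \eqref{cacc} stays bounded. Hence $\wp_H$ has finite energy, and by Lemma \ref{converse} it is minimal on some $W\supset\Sigma$.

Let $w$ be any positive solution and put $t=\max_{H\setminus W}\wp_H/w$. By Lemma \ref{approx}(ii), $\wp_H\le tw$ everywhere, with equality at some point. The strong maximum principle gives $\wp_H=tw$. The assertion on tangent cones is a case of Theorem \ref{main}, proved below.
\end{proof}

\section{Perron solutions on cones}

On a cone, finite energy allows us to separate variables even when the link is singular.

\begin{proposition}\label{cone}
On a singular coercive cone $C$ there is a solution $\wp_C=r^\alpha\phi(\omega)>0$, with $\alpha>-\frac{n-2}2$, such that the following are equivalent for a positive solution $v$:
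\begin{enumerate}
\item[(a)] $v$ is a Perron solution;
\item[(b)] $v$ has finite energy in $C$;
\item[(c)] $v$ is a multiple of $\wp_C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Proposition \ref{energy} and Lemma \ref{converse} show that (a) and (b) are equivalent.

Let $S$ be the regular part of $C\cap\p B_1(0)$, which is connected by (F4). Let $\mathcal W$ be the closure of $C_c^\infty(S)$ in $W^{1,2}(S)$, and set
\[
q(\phi)=\int_S|\nabla\phi|^2-(\gamma+\lambda)|A|^2\phi^2,\qquad\beta=\tfrac{n-2}2.
\]
The sharp Hardy inequality says that the infimum of $\int\chi'^2r^{n-1}dr\big/\int\chi^2r^{n-3}dr$ over $\chi\in C_c^\infty(0,\infty)$ is $\beta^2$. Inserting $f=\chi(r)\phi(\omega)$ in \eqref{coer} and in the stability inequality, we therefore get
\[
\|\nabla\phi\|_2^2+\beta^2\|\phi\|_2^2\le c_0\big(q(\phi)+\beta^2\|\phi\|_2^2\big),\qquad
\int_S|A|^2\phi^2\le\|\nabla\phi\|_2^2+\beta^2\|\phi\|_2^2.
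\]
So $q+\beta^2\|\cdot\|_2^2$ is equivalent to the squared norm of $\mathcal W$. With $\chi$ fixed, \eqref{coer} also shows that $\mathcal W$ embeds in $L^{2^*}(S)$. Since $S$ has finite area, Rellich's theorem on compact subdomains then shows that $\mathcal W$ embeds compactly in $L^2(S)$.

Thus $L^2(S)$ has an orthonormal basis of eigenfunctions $\phi_j\in\mathcal W$ of $q$, with eigenvalues $\mu_j\to\infty$ and $\mu_1>-\beta^2$. As $S$ is connected, $\mu_1$ is simple and we may take $\phi_1>0$. Put
\[
\alpha_j=-\beta+\sqrt{\beta^2+\mu_j},\qquad\wp_C=r^{\alpha_1}\phi_1.
\]
This is a solution, and it has finite energy because $\alpha_1>-\beta$. So (c) implies (b).

Conversely, let $v$ have finite energy. By Lemma \ref{cut}(i), $\zeta_kv\to v$ in $W^{1,2}(B_R(0))$ for any given $R$, so $v(r,\cdot)\in\mathcal W$ for almost every $r$. We may test $(\ast)$ with $\chi(r)\phi(\omega)$ for $\phi\in C_c^\infty(S)$, and by density for $\phi=\phi_j$. This shows that $a_j(r)=\int_Sv(r,\cdot)\phi_j$ solves
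\[
(r^{n-1}a_j')'=\mu_jr^{n-3}a_j.
\]
Hence $a_j$ is a combination of $r^{\alpha_j}$ and $r^{-2\beta-\alpha_j}$. Finite energy gives $\int_0^1a_j'^2r^{n-1}dr<\infty$, which excludes the second term. So $a_j=b_jr^{\alpha_j}$ with constants $b_j$.

By Lemma \ref{cut}(ii), Proposition \ref{key} applies to $v$ on all balls about $0$. By Lemma \ref{median}(i), the medians of $v$ on these balls grow at most polynomially. Thus, for some $\ell$ and all $R\ge1$,
\[
\sum_j\frac{b_j^2\,R^{2\alpha_j+n}}{2\alpha_j+n}=\int_{B_R(0)}v^2\le c\,R^\ell.
\]
So only finitely many $b_j$ are nonzero. Let $\alpha$ be the largest exponent that occurs. As $r\to\infty$, $r^{-\alpha}v(r,\cdot)$ converges to $\sum_{\alpha_j=\alpha}b_j\phi_j$, which is therefore nonnegative and nonzero. It cannot be orthogonal to $\phi_1>0$. Hence $\alpha=\alpha_1$ and $v=b_1\wp_C$.
\end{proof}

\section{From $H$ to its tangent cones}

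We can now prove the heredity principle.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\lambda<\lambda_p$. By Lemma \ref{gap}, $C$ and a neighborhood of $p$ are coercive, so Proposition \ref{cone} provides $\wp_C$. By Proposition \ref{energy} and Lemma \ref{cut}(ii), $u$ has finite energy and satisfies \eqref{cacc} near $p$. Proposition \ref{key}, with $v=u$, now gives
\[
\|u\|_{L^2(B_r(p))}\le c\,r^{n/2}m(B_r(p))\qquad\text{for all small }r.
\]
This inequality and \eqref{cacc} are invariant under scaling $H$ and under multiplying $u$ by constants.

Consider $u_i=u/u(z_i)$ on $\tau_i\cdot H$. Every subsequence has a further subsequence converging to a positive solution $v$ on $C\setminus\sigma$ with $v(z)=1$. Fix $R$. By \eqref{meas}, the medians of the $u_i$ on $B_R(p)\subset\tau_i\cdot H$ stay bounded. Hence so do the norms $\|u_i\|_{L^2(B_R(p))}$ and, by \eqref{cacc}, $\|\nabla u_i\|_{L^2(B_{R/2}(p))}$. By Fatou's lemma, $v$ has finite energy in $C$. Proposition \ref{cone} gives $v=\wp_C/\wp_C(z)$, and so the whole sequence converges to this limit.

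\medskip
Now suppose that some tangent cone $C$ at $p$ is regular. By Simon's theorem \cite{Si2}, it is the only tangent cone, and near $p$ the hypersurface $H$ is the graph over $C$ of a function $g$ with $r^{-1}|g|+|\nabla g|+r|\nabla^2g|\to0$ as $r\to0$. The link $S$ is closed and smooth, so $\mu_1$ and $\phi_1$ are defined as in sec.~5. Since $u>0$, \eqref{id} gives $Q\ge0$ near $p$. Hence $Q\ge0$ on $C$, and $\mu_1\ge-\beta^2$.

If $\mu_1>-\beta^2$, then Hardy's inequality along rays and the bound $|A|\le c/r$ give
\[
Q(f)\ge\varepsilon\int\big(|\nabla f|^2+f^2/r^2\big)
\]
on $C$, for some $\varepsilon>0$. This inequality persists on $H$ near $p$, with a smaller $\varepsilon$. So $\lambda<\lambda_p$, and we are in the first case.

If $\mu_1=-\beta^2$, put $\wp_C=r^{-\beta}\phi_1$ and $\psi_k=(1-|\log r|/k)_+$. Then $\int\wp_C^2|\nabla\psi_k|^2=2/k\to0$. Using $\psi_k$ in \eqref{comp}, with $u=\wp_C$, shows that $\wp_C$ is minimal on $B_1(0)$. The same inequality on all of $C$ shows that $(1-tw/\wp_C)_+$ is constant for every positive solution $w$ and every $t>0$. So $\wp_C$ is the only positive solution up to multiples, and in particular the only induced one.
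\end{proof}

\section{An example with $\lambda_H=\lambda_\Sigma$}

Finally we show that the hypothesis of Theorem \ref{ground} cannot be dropped. The earlier sections do not depend on this.

\begin{proof}[Proof of Theorem \ref{example}]
By Smale \cite{Sm}, cf.\ also \cite{Z}, there is a connected homologically area minimizing $H_0^7$ in a closed manifold $M_0^8$ with two singular points. Near each of them $M_0$ is Euclidean and $H_0$ is the Simons cone $C_0$, on which $|A|^2=6/r^2$. Let $S^2_\rho$ be the round sphere of radius $\rho$, and set
\[
H=H_0\times S^2_\rho\subset M=M_0\times S^2_\rho.
\]
Almost every slice over $S^2_\rho$ of a cycle homologous to $H$ is homologous to $H_0$. So $H$ is area minimizing by the coarea inequality.

Choose $\lambda$ with $\gamma+\lambda=25/24$. Then $P=P_0-\Delta_{S^2_\rho}+\kappa$, where $\kappa=2\gamma/\rho^2$ and $P_0$ is an operator on $H_0$ independent of $\rho$. Near the two tips, $P_0=-\Delta-25/(4r^2)$, and for radial functions $g$,
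\begin{equation}\label{rad}
P_0(r^{-5/2}g)=-r^{-5/2}(g''+g'/r).
\end{equation}
Let $w>0$ be smooth on the regular part of $H_0$ and equal to $r^{-5/2}$ near the tips. Then $P_0w/w$ is bounded. Fix $\rho$ so small that $Pw\ge w$ and $\scal_M>0$. The positive supersolution $w$ shows that $\lambda\le\lambda_H$. For $\lambda'>\lambda$, the form $Q_{\lambda'}$ takes negative values on the tangent cone $C_0\times\R^2$, because $25/4$ is the sharp Hardy constant in dimension $7$. Hence $\lambda=\lambda_H=\lambda_\Sigma$.

Suppose a positive solution $u$ were minimal on some $W\supset\Sigma$, and put $t=\max_{H\setminus W}u/w$. By Lemma \ref{approx}(ii), $tw-u$ is nonnegative and has a zero. This contradicts $P(tw-u)>0$. So there is no Perron solution.

Now let $G(r,y)$ be the Green's function of $-\Delta+\kappa$ on $\R^2\times S^2_\rho$ with pole $(0,y_0)$, where $r$ is the radius in $\R^2$. Choose one tip $p_0$ and a cut-off $\chi(r)\ge0$ which is $1$ near $p_0$ and supported in the conical region. Put $u_0=\chi\,r^{-5/2}G$. By \eqref{rad}, $Pu_0$ has compact support in $H\setminus\Sigma$, so $|Pu_0|\le Lw$ for some $L>0$. Thus $u_0-Lw$ is a subsolution and $u_0+Lw$ is a positive supersolution.

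Solve $Pu_k=0$ on a smooth exhaustion $D_k$ with boundary values $u_0+Lw$. The maximum principle holds since $Pw>0$, and in the limit we get a solution $u$ with
\[
(u_0-Lw)_+\le u\le u_0+Lw.
\]
It is nonzero, hence positive. In normal coordinates $y$ about $y_0$, $G$ is asymptotic at its pole to a multiple of $(r^2+|y|^2)^{-1}$. So at $(p_0,y_0)$ the solution $u$ induces
\[
v=r^{-5/2}(r^2+|y|^2)^{-1}\quad\text{on }C_0\times\R^2.
\]
The quotient of $v$ by the positive solution $r^{-5/2}$ is bounded on the boundary of any neighborhood of the origin, but unbounded inside it. By Lemma \ref{approx}(ii), $v$ is not a Perron solution.
\end{proof}

\end{document}
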